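# Short proofs of the Eklof–Foreman–Shelah theorems on ω₁-separable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eklof, Foreman and Shelah proved that under ◇ some ω₁-separable group is not characterized by any Ehrenfeucht–Fraïssé game with a bounded tree as its clock. They also proved that under PFA the game of length ω²+ω characterizes all such groups of size ℵ₁. We give short, self-contained proofs of both results. In the non-structure theorem, the groups and the partial isomorphisms are given by explicit formulas, and the combinatorics reduces to one compactness lemma. The same method gives non-structure for ℵ₁-free groups from CH alone.

## 1. Introduction

### Definitions

Groups are abelian. "Almost all" means all but finitely many. A *ladder* on δ is an increasing ω-sequence cofinal in δ.

A group is *ℵ₁-free* if its countable subgroups are free. It is *ω₁-separable* if every countable subset lies in a countable free direct summand. An ω₁-separable group $G$ of size ℵ₁ has a *filtration*: a continuous chain $(G_\nu)_{\nu<\omega_1}$ of countable subgroups with union $G$, such that $G_0=0$ and each $G_{\nu+1}$ is a summand.

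Let $E=\{\delta: G_\delta\text{ is not a summand}\}$. As in [2], $G$ is *in standard form* if, for some filtration:

1. There are projections $\pi_\nu:G\to G_\nu$ for $\nu\notin E$, with $\pi_\nu\pi_\mu=\pi_\nu$ when $\nu<\mu$.
2. For each $\delta\in E$ there are a ladder $\eta$ on δ avoiding $E$ and a set $Z$ with $G_{\delta+1}=G_\delta+\langle Z\rangle$, such that $\pi_\nu y=\sum_{\alpha\in\eta\cap\nu}(\pi_{\alpha+1}-\pi_\alpha)y$ for all $y\in\langle Z\rangle$ and $\nu\in\delta\setminus E$.

Groups $A,B$ are *filtration-equivalent* if they have filtrations such that for each γ some isomorphism $A_\gamma\to B_\gamma$ maps $A_\nu$ onto $B_\nu$ for all $\nu\le\gamma$.

Given a tree $T$, two players play the following game. In each round, ∀ picks a node above all his earlier nodes and an element of $A$ or $B$. Then ∃ picks an element of the other group. The game ends when ∀ cannot move, and ∃ wins if the chosen pairs form a partial isomorphism. We write $A\equiv^T B$ if she has a winning strategy.

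A *bounded tree* is a tree of size at most ℵ₁ with no uncountable branch. The size convention is that of [2, §§2–3], where nodes are countable ordinals.

### Known results and what is new

Under CH, Hyttinen and Tuuri [5] found a linear order of size ℵ₁ that is not characterized by $\equiv^T$ for any bounded $T$. Mekler and Oikkonen [7] did the same for $p$-groups. For ω₁-separable groups, Eklof, Foreman and Shelah [2] proved the following two theorems, apart from the last sentence of Theorem A.

**Theorem A** ([2, Theorems 7 and 8]). *Assume ◇. There is an ω₁-separable group $A$ such that for every bounded tree $T$ there is an ω₁-separable group $B$ with $A\equiv^T B$ and $A\not\cong B$. The groups have size ℵ₁, are in standard form, and are filtration-equivalent. Moreover, $A$ does not embed in $B$.*

**Theorem B** ([2, Theorem 2]). *Assume PFA. If $A,B$ are ω₁-separable groups of size ℵ₁ and $A\equiv^{\omega^2+\omega}B$, then $A\cong B$.*

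The only earlier proofs we know are those of [2]. There, Theorem A is proved by a simultaneous transfinite recursion that builds groups, projections, partial isomorphisms, and auxiliary sets indexed by antichains. It is carried out for one tree and then adapted to all guessed trees at once. Theorem B is deduced from a strengthening of Mekler's standard form theorem [6] and from Eklof's classification theorem [1].

Our main contribution is to simplify both proofs.

- **Theorem A needs no recursive construction of groups or maps.** We treat the tree and a potential branch as the two coordinates of a point in one compact space. Evaluation at points gives the partial isomorphisms. An embedding would give a finitely additive measure on the space, and Lemma 1 finds a test that this measure fails. Trees are never guessed, so $A$ is independent of $T$ from the start.
- **Theorem B is one direct application of PFA.** It uses neither [1] nor [6].

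The first proof also answers a question left open in the introduction of [2]. We know of no earlier answer.

**Theorem C.** *Assume CH. There is an ℵ₁-free group $A$ of size ℵ₁ such that for every bounded tree $T$ there is an ℵ₁-free group $B\equiv^T A$ of size ℵ₁ in which $A$ does not embed.*

Beyond elementary facts, we quote only the Baer–Specker theorem: every product of copies of ℤ is ℵ₁-free [4, Theorem 19.2]. Ladder groups, and the use of ◇ and divisibility to destroy homomorphisms, are classical [3] and also underlie [2]. The finite-support argument in Lemma 1 is of the kind familiar from the theory of slender groups. Lemma 2 is essentially the game argument of [2]. Models as side conditions are due to Todorčević [8].

## 2. Proof of Theorem A

Assume ◇, and hence CH.

### 2.1. Tests

Let $R=2^\omega$ and
$$X=2^{R\times R}\times R^{\omega_1},$$
with the product topology. A point of $X$ is a pair $(\Gamma,g)$ with $\Gamma\subseteq R\times R$ and $g:\omega_1\to R$. The space $X$ is a product of ℵ₁ two-point spaces. So it is compact and has ℵ₁ clopen sets, each depending on finitely many coordinates.

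Call $(\Gamma,g)$ *γ-good* if $(g(\alpha),g(\beta))\in\Gamma$ whenever $\alpha<\beta<\gamma$. Call Γ *bounded* if no point $(\Gamma,g)$ is ω₁-good.

A *γ-test* consists of a clopen set $W\subseteq 2^{R\times R}$ and nonempty clopen sets $U_n\subseteq X$ $(n<\omega)$ such that every γ-good point $(\Gamma,g)$ of $X$ satisfies
$$1_{U_n}(\Gamma,g)=1_W(\Gamma)\quad\text{for almost all }n. \tag{1}$$
A *test* is a γ-test for some $\gamma<\omega_1$. It is then a δ-test for every $\delta\ge\gamma$. By CH there are ℵ₁ tests.

**Lemma 1.** *Let Γ be bounded, and let μ be a finitely additive function from the clopen subsets of $X$ to an abelian group. Then there is a test such that, for all $n$,*
$$\mu(U_n)=0\iff\Gamma\in W.$$

*Proof.* Let $S$ be the set of points each of whose neighbourhoods contains a clopen set of nonzero measure. If a clopen set $U$ misses $S$, then by compactness it is a finite disjoint union of clopen sets of measure zero, so $\mu(U)=0$. If $U\cap S=\{x\}$, take a clopen $U'\subseteq U$ with $\mu(U')\ne0$. Then $x\in U'$, so $U\setminus U'$ misses $S$, and $\mu(U)=\mu(U')\neq0$.

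*Case 1: $S$ is infinite.* By repeated splitting, there are infinitely many pairwise disjoint clopen sets meeting $S$. Shrink them to clopen sets $U_n$ of nonzero measure, and take $W=\emptyset$.

*Case 2: $S$ is finite and no point of $S$ has first coordinate Γ.* Choose a clopen $W\ni\Gamma$ such that $W\times R^{\omega_1}$ misses $S$. Take $U_n=W\times R^{\omega_1}$ for all $n$.

*Case 3: $S$ is finite and contains a point $x=(\Gamma,g)$.* Choose $\alpha<\beta$ with $(g(\alpha),g(\beta))\notin\Gamma$. The set
$$\{(\Gamma',g'):\ g'(\alpha)=g(\alpha),\ g'(\beta)=g(\beta),\ (g(\alpha),g(\beta))\notin\Gamma'\}$$
contains $x$ and contains no $(\beta+1)$-good point. It is defined by fixing countably many binary coordinates, so it is the intersection of a decreasing sequence of clopen sets $D_n$. Choose a clopen $U$ with $U\cap S=\{x\}$. Then $U_n=U\cap D_n$ and $W=\emptyset$ form the required $(\beta+1)$-test. ∎

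### 2.2. The groups

Write the family of clopen subsets of $X$ as an increasing union of countable families $\mathcal C_\alpha$ $(\alpha<\omega_1)$, where the sets in $\mathcal C_\alpha$ depend only on Γ and $g{\restriction}\alpha$. Let $L$ be the set of countable successor ordinals.

A test together with an ω-sequence of subsets of ω₁ can be coded by a subset of $(\omega+1)\times\omega_1$. So ◇ gives tests $\tau^\delta=(W^\delta,(U^\delta_n)_n)$ and sets $Y_n^\delta\subseteq\delta$ with the following property:

> For every test τ and all sets $Y_n\subseteq\omega_1$, there are stationarily many δ such that $\tau^\delta=\tau$ and $Y^\delta_n=Y_n\cap\delta$ for all $n$.

Let $E$ be the set of limit δ for which $\tau^\delta$ is a δ-test and there is a ladder $(\alpha_n^\delta)_n$ on δ with $\alpha^\delta_n\in Y_n^\delta\cap L$ and $U^\delta_n\in\mathcal C_{\alpha_n^\delta}$. Fix one such ladder for each $\delta\in E$.

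All our groups lie in
$$P=\prod_{\alpha\in L}(\mathbb Z^X\times\mathbb Z),$$
so they are ℵ₁-free. Write $(v,m)_\alpha$ for the element with entry $(v,m)$ at α and zero elsewhere. Let $F_\alpha$ be the countable group generated by $(0,1)_\alpha$ and the elements $(1_U,0)_\alpha$ for $U\in\mathcal C_\alpha$. For $\delta\in E$, $n<\omega$ and $c\in\{0,1\}$, define coordinatewise
$$z^c_{\delta,n}=\sum_{j\ge n}\frac{j!}{n!}\,(1_{U_j^\delta},c)_{\alpha_j^\delta}. \tag{2}$$
For $\Gamma\subseteq R\times R$ and $\nu\le\omega_1$, put
$$A_\nu=\sum_{\alpha\in L\cap\nu}F_\alpha+\big\langle z^0_{\delta,n}:\delta\in E\cap\nu,\ n<\omega\big\rangle,$$
$$B_\nu=\sum_{\alpha\in L\cap\nu}F_\alpha+\big\langle z^{c(\delta)}_{\delta,n}:\delta\in E\cap\nu,\ n<\omega\big\rangle,\qquad c(\delta)=1_{W^\delta}(\Gamma).$$
Let $A=A_{\omega_1}$ and $B=B_{\omega_1}$. Both have size ℵ₁, and $A$ does not depend on Γ.

Let $G$ be either group, and omit the superscripts on $z$. For $\nu\notin E$, let $\pi_\nu$ replace all entries at coordinates $\ge\nu$ by zero. It fixes $G_\nu$ and kills $F_\alpha$ for $\alpha\ge\nu$. For $\delta>\nu$, it sends $z_{\delta,n}$ to a finite sum lying in $G_\nu$. Thus the $\pi_\nu$ are coherent projections $G\to G_\nu$, and $G$ is ω₁-separable.

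For $\delta\in E$ we have $z_{\delta,n}\equiv(n+1)z_{\delta,n+1}\pmod{G_\delta}$. Elements of $G_\delta$ have support bounded in δ, whereas nonzero multiples of $z_{\delta,n}$ do not. Hence
$$G_{\delta+1}=\bigcup_k(\mathbb Zz_{\delta,k}+G_\delta),\qquad G_{\delta+1}/G_\delta\cong\mathbb Q. \tag{3}$$
In particular $G_\delta$ is not a summand. All the $z_{\delta,n}$ are supported on the ladder at δ, so $Z=\{z_{\delta,n}:n<\omega\}$ shows that $G$ is in standard form.

### 2.3. The groups are T-equivalent

Let $T$ be a bounded tree, which we may assume nonempty. Identify $T\times\omega$ with a subset of $R$. Let Γ relate two distinct points of $T\times\omega$ exactly when their first coordinates are equal or comparable in $T$. An ω₁-good point $(\Gamma,g)$ would give an uncountable chain in $T$, so Γ is bounded. Let $B$ be the group defined from Γ.

For $x\in X$, let $\theta_x$ be the automorphism of $P$ that acts at every coordinate by
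$$(v,m)\longmapsto(v,\ m+v(x)).$$
It maps each $F_\alpha$ onto itself. Suppose that $x=(\Gamma,g)$ is γ-good and $\delta\in E\cap\gamma$. By (1), the difference $\theta_x(z^0_{\delta,n})-z^{c(\delta)}_{\delta,n}$ is a finite sum of elements of the $F_\alpha$ with $\alpha<\delta$. Therefore
$$\theta_x[A_\nu]=B_\nu\quad\text{for all }\nu\le\gamma. \tag{4}$$
By the choice of the $\mathcal C_\alpha$, the map $\theta_x{\restriction}A_\gamma$ depends only on Γ and $g{\restriction}\gamma$.

Thus, for countable γ, every injection $g:\gamma\to T\times\omega$ whose first coordinates form a chain gives an isomorphism $\theta_g:A_\gamma\to B_\gamma$ satisfying (4). Extending $g$ extends $\theta_g$. Injections into a single set $\{t\}\times\omega$ show that $A$ and $B$ are filtration-equivalent.

In the game, ∃ maintains such a $g$, using only nodes that ∀ has played, and takes unions at limit rounds. When ∀ plays a new node $t$ and a group element, she enlarges γ until $A_\gamma$ or $B_\gamma$, as appropriate, contains that element. She maps the new ordinals injectively into $\{t\}\times\omega$ and answers by $\theta_g$ or $\theta_g^{-1}$. All the chosen pairs lie in the union of a chain of isomorphisms, so she wins. Hence $A\equiv^TB$.

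### 2.4. There is no embedding

Suppose that $H:A\to B$ is an injective homomorphism. Let $\varepsilon_\alpha:P\to\mathbb Z$ return the second component of the entry at α. For a clopen set $U$, the integer
$$h_U(\alpha)=\varepsilon_\alpha H\big((1_U,0)_\alpha\big)$$
is defined for all sufficiently large $\alpha\in L$. Let $\mu(U)$ be the class of $h_U$ in $\mathbb Z^L$ modulo the countably supported functions. Then μ is finitely additive.

Take the test $\tau=(W,(U_n)_n)$ given by Lemma 1, and put $c=1_W(\Gamma)$. If $c=1$, each $h_{U_n}$ is eventually zero. If $c=0$, each is nonzero uncountably often. So there are integers $m_n$ and uncountable sets $Y_n\subseteq\{\alpha\in L:U_n\in\mathcal C_\alpha\}$ such that
$$h_{U_n}=m_n\text{ on }Y_n,\qquad m_n=0\iff c=1. \tag{5}$$
Repeating each $U_n$ finitely many times leaves a test a test. So, by repeating the triples $(U_n,m_n,Y_n)$, we may assume that $|m_n|\le n$ for almost all $n$. Each $H[F_\alpha]$ is countable. By choosing elements one at a time in ω₁ steps, we may thin the $Y_n$ to uncountable sets such that
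$$H[F_\alpha]\subseteq B_\beta\quad\text{whenever }\alpha<\beta\text{ both lie in }\textstyle\bigcup_nY_n. \tag{6}$$

For club many δ, the test τ is a δ-test, every $Y_n\cap\delta$ is cofinal in δ, and $H^{-1}[B_\delta]=A_\delta$. The last condition uses injectivity. Choose such a δ at which ◇ guesses τ and $(Y_n)_n$. Then $\delta\in E$. Write $\alpha_n=\alpha_n^\delta$ and $z=z^0_{\delta,0}$.

The group $A_{\delta+1}/A_\delta$ is divisible. The group $B/B_{\delta+1}$ embeds in $P$, so it has no nonzero divisible subgroup. Hence $H(z)\in B_{\delta+1}$. Also $H(z)\notin B_\delta$, because $z\notin A_\delta$. By (3),
$$H(z)=r\,z^c_{\delta,k}+b\qquad\text{with }r\in\mathbb Z\setminus\{0\},\ k<\omega,\ b\in B_\delta. \tag{7}$$

Apply $\varepsilon_{\alpha_n}H$ to the identity
$$z=\sum_{j\le n}j!\,(1_{U_j},0)_{\alpha_j}+(n+1)!\,z^0_{\delta,n+1}.$$
The terms with $j<n$ contribute zero by (6), and the term $j=n$ contributes $n!\,m_n$ by (5). For large $n$ we have $\varepsilon_{\alpha_n}(b)=0$, so (7) gives
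$$n!\,m_n\equiv r\,\frac{n!}{k!}\,c\pmod{(n+1)!}.$$
If $c=0$, then $n+1$ divides $m_n$, although $0<|m_n|\le n$. If $c=1$, then $m_n=0$, so $n+1$ divides $r\ne0$ for all large $n$. Both are impossible. This proves Theorem A. ∎

## 3. Proof of Theorem B

Let $A,B$ be as in Theorem B. Fix filtrations in which every $A_{\nu+1}/A_\nu$ and $B_{\nu+1}/B_\nu$ has infinite rank.

A *local isomorphism* is an isomorphism θ from a countable summand of $A$ onto a countable summand of $B$. We identify maps with their graphs. We say θ *respects* ν if $A_\nu\subseteq\operatorname{dom}\theta$ and $\theta[A_\nu]=B_\nu$. Since countable subgroups are free, we have the following extension property.

> (E) If $A'\supseteq\operatorname{dom}\theta$ and $B'\supseteq\operatorname{ran}\theta$ are countable summands, and both $A'/\operatorname{dom}\theta$ and $B'/\operatorname{ran}\theta$ have infinite rank, then θ extends to an isomorphism $A'\to B'$.

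### 3.1. Three lemmas in ZFC

**Lemma 2.** *There is a club $C$ such that, for all $\nu_0<\nu_1<\cdots$ in $C$, some local isomorphism respects every $\nu_n$.*

*Proof.* Fix a winning strategy for ∃ and, for each ν, a list of $A_\nu\cup B_\nu$ of length ω. Say that ∀ *plays ν* in a block of ω rounds if he plays this list. Let $C$ consist of the limit ordinals ν with the following property. If ∀ plays finitely many ordinals below ν and then finitely many elements of $A_\nu\cup B_\nu$, then the replies to those elements lie in $A_\nu\cup B_\nu$. For each ν there are only countably many such positions, so $C$ is a club.

Put $\delta=\sup_n\nu_n$, and let ∀ play $\nu_n$ in block $n$. In the last block he uses bookkeeping to list $A_{\delta+1}\cup B_{\delta+1}$ and, for each element played, the first $A_\nu\cup B_\nu$ containing it. The outcome is an isomorphism $\varphi:A_\gamma\to B_\gamma$ for some $\gamma>\delta$, with $\varphi[A_{\nu_n}]=B_{\nu_n}$ for all $n$.

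Let $V=A_{\delta+1}\cap\varphi^{-1}[B_{\delta+1}]$, which contains $A_\delta$. The countable group $A_{\delta+1}/V$ embeds in $B/B_{\delta+1}$, so it is free. Hence $V$ is a summand of $A$. Symmetrically, $\varphi[V]$ is a summand of $B$. Take $\varphi{\restriction}V$. ∎

**Lemma 3.** *Let θ be a local isomorphism respecting ν, with $A_{\nu+1}\subseteq\operatorname{dom}\theta$. Let $\sigma\subseteq A_\nu\times B_\nu$ be a local isomorphism, and let $\pi:A\to A_{\nu+1}$ be a projection. Then there is a local isomorphism $\psi\supseteq\sigma$ that agrees with θ on $\ker\pi\cap\operatorname{dom}\theta$ and respects every $\nu'>\nu$ that θ respects.*

*Proof.* By (E), extend σ to an isomorphism $\bar\sigma:A_{\nu+1}\to\theta[A_{\nu+1}]$. Put $\psi=\bar\sigma\pi+\theta(1-\pi)$ on $\operatorname{dom}\theta$. Every subgroup $V$ between $A_{\nu+1}$ and $\operatorname{dom}\theta$ equals $A_{\nu+1}\oplus(V\cap\ker\pi)$. So ψ maps $V$ isomorphically onto $\theta[V]$. ∎

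Call ν *quiet* for a finite set $Z\subseteq A$ if some projection $\pi:A\to A_{\nu+1}$ maps $Z$ into $A_\nu$.

**Lemma 4.** *Let $Z\subseteq A$ be finite and let δ be a countable limit ordinal. There is $\beta<\delta$ such that, for every $\mu<\delta$, almost all $\nu\in[\beta,\mu)$ are quiet for $Z$.*

*Proof.* Every $A_\nu$ is pure in $A$. So we can write $\langle Z\rangle=(\langle Z\rangle\cap A_\delta)\oplus K$. Choose $\beta<\delta$ such that $A_\beta$ contains the first summand. Let $K_\nu$ be the pure closure of $A_\nu+K$ in $A$. Since $K\cap A_\delta=0$, we have $K_\nu\cap A_\delta=A_\nu$ for $\nu<\delta$.

We may assume that μ is a successor. Then $K_\mu/A_\mu$ is a finite-rank subgroup of the ℵ₁-free group $A/A_\mu$, so it is finitely generated and free. Its subgroups $(K_\nu+A_\mu)/A_\mu\cong K_\nu/A_\nu$, for $\nu\le\mu$, form an increasing chain. This chain has only finitely many strict increases.

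Suppose that $\nu\in[\beta,\mu)$ and there is no increase from ν to $\nu+1$. Write $K_\nu=A_\nu\oplus K'$, with $K'$ finitely generated. Then $K_{\nu+1}=A_{\nu+1}\oplus K'$. If $A'\supseteq K_{\nu+1}$ is a countable summand of $A$, then $K_{\nu+1}/A_{\nu+1}$ is a finitely generated pure subgroup of the free group $A'/A_{\nu+1}$. So $A'/K_{\nu+1}$ is free, and $K_{\nu+1}$ is a summand of $A$. Hence some projection $A\to A_{\nu+1}$ kills $K'$. It maps $Z\subseteq K_\nu$ into $A_\nu$. ∎

### 3.2. The forcing

A *model* is a countable $N\prec H(\omega_2)$ with $C\in N$. For each model $N$, fix a ladder $\eta_N\subseteq C$ on $\delta=N\cap\omega_1$ such that:

- each club in $N$ contains almost all points of $\eta_N$;
- for each finite $Z\subseteq A$, almost all points of $\eta_N$ are quiet for $Z$.

To obtain it, list the clubs in $N$ as $C_0=C,C_1,\dots$, and list $A_{\delta+1}$ as $a_0,a_1,\dots$. Choose the $n$th point in $C_0\cap\dots\cap C_n\cap\delta$, above the earlier points and quiet for $\{a_0,\dots,a_n\}$. Lemma 4 allows this, since for every $\beta<\delta$ a club in $N$ has infinitely many points in some $[\beta,\mu)$ with $\mu<\delta$. This handles all finite $Z\subseteq A_{\delta+1}$. For general $Z$, first project onto $A_{\delta+1}$.

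A condition of $\mathbb P$ is a pair $p=(f_p,\mathcal N_p)$, where $f_p\subseteq A\times B$ is finite and $\mathcal N_p$ is a finite ∈-chain of models. We require that $p$ have a *witness*: a local isomorphism extending $f_p$ that respects almost all points of $\eta_N$ for each $N\in\mathcal N_p$. Conditions are ordered by reverse inclusion in both coordinates.

By (E), for each element of $A$ or $B$, the conditions that have it in the domain or range of $f_p$ are dense. If a filter meets these ℵ₁ dense sets, then the union of its $f_p$ is an isomorphism $A\to B$, since any finitely many of its pairs lie in one witness. PFA supplies such a filter once we show that $\mathbb P$ is proper.

Let χ be large, and let $M\prec H(\chi)$ be countable and contain all the objects above. Let $p\in\mathbb P\cap M$ and $N=M\cap H(\omega_2)$.

**The pair $p^+=(f_p,\mathcal N_p\cup\{N\})$ is a condition.** Take a witness $\sigma\in M$ for $p$, and choose $\nu\in\eta_N$ with $\sigma\subseteq A_\nu\times B_\nu$. Lemma 2 gives a local isomorphism θ respecting all of $\eta_N$. Lemma 3 then gives a witness for $p^+$.

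**The condition $p^+$ is $(M,\mathbb P)$-generic.** Let $D\in M$ be dense open, and let $q\le p^+$ lie in $D$, with witness θ. We find $r\in D\cap M$ compatible with $q$.

For each finite $e\subseteq A\times B$ choose, if possible, a condition $r_e\in D$ with $e\subseteq f_{r_e}$ and $\mathcal N_q\cap N\subseteq\mathcal N_{r_e}$, together with a witness $\sigma_e$. Since $\mathcal N_q\cap N\in M$, we can take this choice function in $M$. So $N$ contains the club of limit ν such that
$$\sigma_e\subseteq A_\nu\times B_\nu\quad\text{whenever }e\subseteq A_\nu\times B_\nu\text{ and }\sigma_e\text{ is defined}.$$
Choose $\nu\in\eta_N$ that lies in this club, is respected by θ, and is quiet for $\operatorname{dom}f_q$. Let π witness quietness, and put
$$e=\theta{\restriction}\pi[\operatorname{dom}f_q]\subseteq A_\nu\times B_\nu.$$
Then $e\in M$. The condition $(f_q\cup e,\mathcal N_q)$ lies in $D$, so $r=r_e$ is defined and belongs to $D\cap M$.

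Apply Lemma 3 to θ, $\sigma_e$ and π to obtain ψ. For $a\in\operatorname{dom}f_q$, the maps ψ and θ agree at $\pi a$ and at $a-\pi a$. Thus $\psi\supseteq f_r\cup f_q$.

Since $\mathcal N_q\cap N\subseteq\mathcal N_r\subseteq N$, the set $\mathcal N_r\cup\mathcal N_q$ is an ∈-chain. The map ψ meets the requirements for $\mathcal N_r$ because it extends $\sigma_e$. Every remaining model $N'\in\mathcal N_q$ includes $N$, so almost all of $\eta_{N'}$ lies above ν. There ψ respects whatever θ respects. Hence $(f_r\cup f_q,\mathcal N_r\cup\mathcal N_q)$ is a common extension of $r$ and $q$.

So $\mathbb P$ is proper, and Theorem B follows. ∎

## 4. A by-product: proof of Theorem C

Assume only CH. We keep §2.1 and the objects $\mathcal C_\alpha$, $L$, $P$ and $F_\alpha$. Instead of guessing, we use every possible guess.

A *task* is a tuple $(\delta,\tau,(m_n)_n,(Y_n)_n)$ in which δ is a countable limit ordinal, $\tau=(W,(U_n)_n)$ is a δ-test, $m_n\in\mathbb Z$, and $Y_n\subseteq\{\alpha\in L\cap\delta:U_n\in\mathcal C_\alpha\}$. We require that $Y_n\setminus\beta$ have order type at least $\omega^2$ for all $n$ and all $\beta<\delta$. By CH we can give each task its own countable index $\xi\ge\delta$. Fix almost disjoint infinite sets of primes $\Pi_\xi$ $(\xi<\omega_1)$.

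By recursion on ξ, choose for task ξ a ladder $\alpha_n\in Y_n$ on its δ that meets each earlier ladder in a finite set. To do so, list the earlier ladders in order type at most ω, and choose $\alpha_n$ outside the first $n$ of them. This is possible because finitely many ladders cannot cover a set of type $\omega^2$. Also choose increasing primes $p_n\in\Pi_\xi$ with $p_n>|m_n|$. Put $q_n=\prod_{i<n}p_i$, and replace (2) by
$$z^c_{\xi,n}=\sum_{j\ge n}\frac{q_j}{q_n}\,(1_{U_j},c)_{\alpha_j}.$$

Define $A_\nu$ and $B_\nu$ as in §2.2, using the tasks with index $\xi<\nu$. The groups $A,B\subseteq P$ are ℵ₁-free of size ℵ₁. With Γ as in §2.3, the proof there gives $A\equiv^TB$ unchanged.

Let $F=\sum_\alpha F_\alpha$. Since the ladders are almost disjoint, $B/F=\bigoplus_\xi Q_\xi$, where $Q_\xi\cong\bigcup_nq_n^{-1}\mathbb Z$ is generated by the cosets of the generators for task ξ. A nonzero element of $Q_\xi$ is divisible by only finitely many primes outside $\Pi_\xi$.

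Suppose that $H:A\to B$ is an embedding. Obtain τ, $c$, $m_n$ and $Y_n$ satisfying (5) and (6) as before. For club many δ, we have $H^{-1}[B_\delta]=A_\delta$ and $(\delta,\tau,(m_n)_n,(Y_n\cap\delta)_n)$ is a task. Fix such a δ, let ξ be the index of this task, and put $z=z^0_{\xi,0}$. Its support is cofinal in δ, so $z\notin A_\delta$.

For all $n$ we have $H(z)\in B_\delta+q_nB$. Hence $H(z)$ vanishes at all coordinates $\ge\delta$. Its image in $B/(B_\delta+F)=\bigoplus_{\zeta\ge\delta}Q_\zeta$ is divisible by every $p_n$, so it lies in $Q_\xi$. Thus
$$H(z)=r\,z^c_{\xi,k}+b\quad\text{for some }r\in\mathbb Z,\ k<\omega,\ b\in B_\delta+F.$$
Here $b$ vanishes at all coordinates $\ge\delta$, so $b\in B_\delta$. Therefore $r\ne0$.

The final computation of §2.4 now gives, for large $n$,
$$q_nm_n\equiv r\,\frac{q_n}{q_k}\,c\pmod{q_np_n}.$$
If $c=0$, then $p_n$ divides $m_n$, although $0<|m_n|<p_n$. If $c=1$, then $p_n$ divides $r\ne0$ for all large $n$. Both are impossible. ∎
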